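# Sharp bounds and optimal learning of dynamic treatment policies under truncation by death

Claude

*Autonomous unpublished manuscript*

**Abstract.** When treatment is adjusted over time and some patients die before the outcome is measured, policies can be compared by their mean outcome among patients who would survive every treatment sequence. Sharp bounds on this survivor average utility are available for a single decision, whereas methods for several decisions rely on principal ignorability. We solve the partially identified problem for any number $T$ of decisions, any finite set of treatments and any bounded outcome. We characterize the joint identified set of the utilities of all policies, with and without monotonicity. Under monotonicity, each sharp bound is given by a one-sided distance to the nearest auxiliary policy. We then minimize worst-case regret against a benchmark, subject to a survival constraint. In finite-state Markov models, an optimal policy needs only two numbers of memory. Although the regret is #P-hard to evaluate exactly, we learn a near-optimal policy from $n$ patients in polynomial time. Its error is of order $\sqrt{T/(n\gamma)}$ up to a logarithmic factor, where $\gamma$ is the smallest probability of a state–treatment pair. This rate cannot be improved even when nobody dies. Without monotonicity, the same task can require more than $2^T$ patients.

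**Keywords:** dynamic treatment regimes, Lee bounds, minimax regret, offline reinforcement learning, principal stratification

## 1 Introduction

A dynamic treatment policy chooses each treatment from the patient's history so far (Robins, 1986; Murphy, 2003). In critical care, where such policies are much needed, many patients die before functional outcomes can be measured. Principal stratification handles this truncation by restricting comparisons to patients who would survive under every treatment (Frangakis and Rubin, 2002). Their mean outcome is not identified, but for one decision it has sharp trimming bounds (Horowitz and Manski, 1995; Zhang and Rubin, 2003; Imai, 2008; Lee, 2009).

Huang and Jiang (2026) use these bounds for policy learning with one binary decision and a binary outcome. They minimize worst-case regret relative to a benchmark, as in Kallus and Zhou (2018), while protecting survival. For repeated decisions, Park, Lu and Yang (2025), extending Chu, Yang and Lu (2023), obtain point identification from principal ignorability. This assumption says that always-survivors resemble observed survivors with the same covariates. The sensitivity analysis of Park, Lu and Yang (2026) relaxes it for a single decision. Shahn (2026) bounds the probability that some treatment sequence leads to a given event. Applied to death, this bounds the size of the always-survivor stratum but not the outcomes within it. Other bounds for dynamic policies concern unmeasured confounding (Tan, 2023; Alvarez and Ferrando, 2026). To our knowledge, sharp bounds and learning guarantees for the survivor average utility of a dynamic policy have not been available.

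The sequential problem differs from the one-stage problem in several ways. With $K$ treatments and $T$ stages there are $2^{K^T}$ principal strata. Trimming the outcomes of a whole policy at once can return $[0,1]$ when the utility is in fact point identified. A randomized policy can guarantee an improvement when no deterministic policy can.

Section 3 treats policy evaluation. We show that the data constrain the always-survivors through a single martingale, and that under monotonicity they form a maximum flow in the tree of histories. Duality then gives explicit sharp bounds, in which a second policy takes the place of the trimming quantile. These results allow arbitrary covariates and need no Markov assumption.

Section 4 treats policy learning. Any estimate of the transition law that is accurate under all policies gives a near-optimal policy, at the cost of a constant that does not depend on $T$ or $K$. For finite-state Markov models we derive a Bellman equation and a polynomial-time estimator. The estimator attains, up to a logarithmic factor, the minimax rate of ordinary offline policy learning (Yin, Bai and Wang, 2021). Thus, under monotonicity, learning the best policy that the data can justify is essentially no harder than learning without truncation. Without monotonicity it can be exponentially harder.

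Several ingredients of the proofs have precedents. A flow identity like Lemma S1 underlies the coupling of random systems (Lanzenberger and Maurer, 2020), and Lemma S2 uses the coupling of Shahn (2026). The Bellman equation uses the splitting of posteriors of Aumann and Maschler (1995) and the averaging argument of Derman and Strauch (1966). The error analysis uses the total-variance method of Azar, Munos and Kappen (2013). Section 5 gives two examples, Section 6 discusses open questions, and the Supplementary Material contains all proofs.

We write $x_+=\max(x,0)$, $\mathbf 1(\cdot)$ for an indicator, and $\mathrm{TV}$ for total variation distance. Identities between functions of a history hold almost surely.

## 2 Notation and assumptions

At stage $t=1,\dots,T$ we observe a state $X_t$ in a standard Borel space and a treatment $Z_t\in\mathcal Z=\{0,\dots,K-1\}$. Death is an absorbing state $\dagger$, after which treatments are dummy variables drawn at random. The final state $X_{T+1}$ is either $\dagger$ or an outcome in $[0,1]$. Let $S=\mathbf 1(X_{T+1}\ne\dagger)$, and let $Y=X_{T+1}$ when $S=1$. We set $Y=0$ otherwise; no result depends on this convention.

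The history at stage $t$ is $H_t=(X_1,Z_1,\dots,Z_{t-1},X_t)$, and $H=H_{T+1}$ is the trajectory. Let $P_t(\cdot\mid h,z)$ be the law of $X_{t+1}$ given $H_t=h$ and $Z_t=z$. Let $P_tu(h,z)$ be the corresponding conditional mean of a function $u$ of $H_{t+1}$.

Each sequence $\bar z\in\mathcal Z^T$ has a potential trajectory $H(\bar z)$, whose state at stage $t+1$ depends only on $z_1,\dots,z_t$. We observe $H=H(Z_1,\dots,Z_T)$. Let $\mathcal O$ collect all potential trajectories, and let $U=\min_{\bar z}S(\bar z)$ indicate an always-survivor.

A policy $\pi$ is a sequence of kernels $\pi_t(z\mid h_t)$, implemented with independent randomization. Its survivor average utility and survival rate are
$$V(\pi)=\mathbb E\{Y(\pi)\mid U=1\},\qquad B(\pi)=\mathbb P\{S(\pi)=1\}.$$

**Assumption 1 (Sequential unconfoundedness).** For every $t$, $Z_t$ is independent of $\mathcal O$ given $H_t$, and $e_t(z\mid H_t)=\mathbb P(Z_t=z\mid H_t)>0$ for all $z$.

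**Assumption 2 (Monotonicity).** There is a deterministic policy $\pi^\circ$, not necessarily known, such that $S(\pi^\circ)\le S(\bar z)$ for all $\bar z$.

Assumption 1 holds by design in a sequentially randomized trial. Assumption 2 lets the least favorable treatment depend on the history. It is implied by *coordinatewise monotonicity*, used by Park, Lu and Yang (2025), under which survival at every stage is nondecreasing in every treatment. In that case $\pi^\circ$ never treats.

We identify a policy with its weight $\pi(H)=\prod_t\pi_t(Z_t\mid H_t)$. Weights are the final terms $\pi^{(T)}$ of nonnegative arrays satisfying $\pi^{(0)}=1$ and $\sum_z\pi^{(t)}(h_t,z)=\pi^{(t-1)}(h_{t-1},z_{t-1})$. They therefore form a convex set. A lottery over policies, or a rule with private random memory, is again a policy (Kuhn, 1953).

Put $e(H)=\prod_te_t(Z_t\mid H_t)$ and
$$\langle u\rangle=\mathbb E\{u(H)/e(H)\}=\sum_{\bar z}\mathbb E\,u\{H(\bar z)\}.$$
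Then $\langle\pi u\rangle$ is the mean of $u$ under policy $\pi$, so $B(\pi)=\langle\pi S\rangle$. Define $p_0=\min_\pi B(\pi)$, which we assume is positive.

We call a law of $\mathcal O$ *compatible* if each $H(\bar z)$ has the distribution generated by the law of $X_1$ and the kernels $P_t$. Under Assumption 1 the true law is compatible. Conversely, any compatible law, with treatments drawn from the $e_t$, satisfies Assumption 1 and reproduces the observed distribution.

## 3 Policy evaluation

### 3.1 Nonparametric identification

Treatment assignment carries no information about $U$ beyond the history. The probability of being an always-survivor must therefore be a martingale under every policy at once.

Accordingly, call a bounded function $w$ of the trajectory *balanced* if the recursion
$$w_{T+1}=w,\qquad w_t(h)=P_tw_{t+1}(h,z)$$
gives, at every stage, a value that does not depend on $z$. Its *mass* is $|w|=\mathbb E\,w_1(X_1)$, and $\langle\pi w\rangle=|w|$ for every policy $\pi$. Let
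$$\mathcal W=\{w:\ w\text{ is balanced},\ 0\le w\le S,\ |w|=p_0\}.$$

**Theorem 1.** Suppose that Assumptions 1 and 2 hold.

(a) The function $w(H)=\mathbb P(U=1\mid H)$ belongs to $\mathcal W$, and for every policy
$$V(\pi)=\langle\pi wY\rangle/p_0. \tag{1}$$

(b) Every $w\in\mathcal W$ equals $\mathbb P(U=1\mid H)$ under some compatible law that satisfies Assumption 2 with the same $\pi^\circ$.

(c) If the true law is coordinatewise monotone, the law in (b) can be chosen to give the potential survival indicators their true joint distribution. In particular, it is coordinatewise monotone.

Theorem 1 identifies the set of possible utilities of all policies jointly, which is what a comparison of policies requires. A balanced $w\le S$ is a flow through the tree of histories, and each deterministic policy is a cut with capacity $B(\pi)$. The set $\mathcal W$ consists of the maximum flows. By part (c), under coordinatewise monotonicity even knowing the proportions of all principal strata would not shrink the identified set.

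The next theorem removes monotonicity.

**Theorem 2.** Suppose that Assumption 1 holds. A function $w$ equals $\mathbb P(U=1\mid H)$ under some compatible law if and only if it is balanced, $0\le w\le S$, and $D_1=1-w_1$, where
$$D_{T+1}=1-S,\qquad D_t(h)=\min\Big\{1-w_t(h),\ \sum_zP_tD_{t+1}(h,z)\Big\}.$$
In that case $V(\pi)=\langle\pi wY\rangle/|w|$ whenever $|w|>0$.

The condition says that there are enough deaths for every patient outside the stratum to die under some sequence. The sum over $z$ can multiply a small risk by $K$ at each stage. This is the source of the exponential lower bound in Theorem 6.

### 3.2 Sharp bounds based on a shadow policy

**Theorem 3.** Under Assumptions 1 and 2, the identified set for $V(\pi)$ is the interval $[\underline V(\pi),\overline V(\pi)]$, where
$$p_0\underline V(\pi)=p_0-\inf_\rho\big\langle S(\rho-\pi Y)_+\big\rangle,\qquad 
p_0\overline V(\pi)=\inf_\rho\big\langle S\{\rho-\pi(1-Y)\}_+\big\rangle, \tag{2}$$
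and the infima are over all policies $\rho$.

We call $\rho$ the *shadow policy*. To see its role, take one binary decision with $S(0)\le S(1)$, let $\pi$ always treat, and write $\eta(x)=\rho_1(1\mid x)$. Then (2) becomes
$$p_0\underline V(\pi)=\sup_\eta\,\mathbb E\big[\eta(X_1)S(0)-S(1)\{\eta(X_1)-Y(1)\}_+\big].$$
This is the trimming bound in the form of Rockafellar and Uryasev (2000), with $\eta$ the trimming quantile.

Every shadow policy gives a valid bound. Suppose that $e$ and $\pi^\circ$ are known, and that $\rho$ is fitted on a separate sample. Then the sample mean of $S\{\pi^\circ-(\rho-\pi Y)_+\}/e$ is unbiased for a lower bound on $p_0V(\pi)$, however poor the fit. This parallels the one-stage dual bounds of Ji, Lei and Spector (2023).

The bounds also tolerate limited violations of monotonicity. If only $\mathbb P(U=1)\ge(1-\zeta)p_0$ is assumed, with $\zeta<1$, then $V(\pi)$ lies within $\zeta$ of the interval in Theorem 3.

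## 4 Policy learning under a survival constraint

### 4.1 Formulation of the problem

Fix a benchmark policy $\varpi$. Using (1), define
$$R_{\sup}(\pi)=\max_{w\in\mathcal W}\{V(\varpi)-V(\pi)\},\qquad 
R^*=\inf\{R_{\sup}(\pi):B(\pi)\ge B(\varpi)\}. \tag{3}$$
A negative $R_{\sup}(\pi)$ guarantees that $\pi$ improves on the benchmark among always-survivors. For one binary decision, (3) is the problem of Huang and Jiang (2026), whose protected survival rate is an increasing affine function of $B$.

The two utilities in (3) share the same $w$, so subtracting their separate bounds would be conservative. The exact answer again involves one shadow policy.

**Corollary 1.** Under Assumptions 1 and 2,
$$p_0\{1+R_{\sup}(\pi)\}=\inf_\rho\big\langle S\{2\rho-\pi Y-\varpi(1-Y)\}_+\big\rangle. \tag{4}$$

Now let $P'$ be another initial law and set of transition kernels, for example an estimate, with $p_0'>0$. Mark quantities computed from it by a prime. Let $\Delta$ be the supremum over policies of the total variation distance between the two laws of the trajectory.

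**Corollary 2.** Under Assumptions 1 and 2, for every policy $\pi$, the quantities $p_0\underline V(\pi)$, $p_0\overline V(\pi)$ and $p_0R_{\sup}(\pi)$ differ from their primed versions by at most $2\Delta$, $\Delta$ and $3\Delta$, respectively. If $\Delta\le\epsilon$ and $\pi'$ minimizes $R'_{\sup}(\pi)$ subject to $B'(\pi)\ge B'(\varpi)-2\epsilon$, then
$$p_0\{R_{\sup}(\pi')-R^*\}\le4\epsilon,\qquad B(\pi')\ge B(\varpi)-4\epsilon.$$

Corollary 2 applies to any model for the transitions. It needs no margin condition, and its constants do not involve $T$ or $K$. To obtain an efficient algorithm and an exact rate, we now specialize.

**Assumption 3 (Finite Markov model).** For $t\le T$, the state $X_t$ takes values in a known set of at most $N$ points, and $P_t$ and $\varpi_t$ depend on the history only through $X_t$. Moreover, $\mathbb P(X_t=x,Z_t=z)\ge\gamma>0$ for every $t\le T$, every state $x\ne\dagger$ in that set and every $z$.

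Assumption 3 restricts only the observed distribution and the benchmark. The process need not be Markov within the always-survivor stratum, and the outcome may be continuous. Even so, the criterion cannot be expected to have an efficient exact evaluation.

**Proposition 1.** Under Assumptions 1–3, computing $R_{\sup}(\pi)$ exactly is #P-hard, even with one living state, binary treatments, binary outcomes and a Markov policy $\pi$.

### 4.2 Optimal policy based on two memory scores

Formula (4) involves three policies: $\pi$, $\varpi$ and $\rho$. Imagine choosing one of them at baseline with probabilities $g^\circ=(1/4,1/4,1/2)$. We show that the posterior probabilities of the three, given the treatments so far, summarize everything an optimal policy needs from the past.

Let $\mathcal G$ be the simplex of probability vectors $g=(g_\pi,g_\varpi,g_\rho)$. A *split* of $g$ at stage $t$ and state $x$ is a finitely supported distribution $\kappa$ on $\mathcal Z\times\mathcal G$ such that
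$$\sum_{z,g'}\kappa(z,g')\,g'=g,\qquad \sum_{g'}\kappa(z,g')\,g'_\varpi=g_\varpi\,\varpi_t(z\mid x)\quad\text{for all }z. \tag{5}$$
A split always exists: draw $z$ from $\varpi_t$ and keep $g'=g$.

A *controller* specifies a split $\kappa_t(\cdot\mid x,g)$ for every $(t,x,g)$. It defines a policy $\pi^\kappa$ with memory. The memory starts at $g^\circ$. In state $x$ with memory $g$, the policy gives treatment $z$ and updates the memory to $g'$ with probability $\kappa_t(z,g'\mid x,g)\,g'_\pi/g_\pi$.

For a final state $x$, with survival indicator $S$ and outcome $Y$, and for $v\in\mathbb R_+^3$, define
$$f_R(x,v)=-S\{v_\rho-v_\pi Y-v_\varpi(1-Y)\}_+,\qquad f_B(x,v)=v_\pi S.$$
For $\alpha\in[0,1]$, put $J^\alpha_{T+1}=\alpha f_R+(1-\alpha)f_B$ and
$$J_t^\alpha(x,g)=\max_{\kappa}\sum_{z,g'}\kappa(z,g')\int J^\alpha_{t+1}(x',g')\,P_t(dx'\mid x,z), \tag{6}$$
where the maximum is over splits of $g$ at $(t,x)$.

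**Theorem 4.** Suppose that Assumptions 1–3 hold.

(a) For every $\alpha\in[0,1]$,
$$\max_\pi\big[(1-\alpha)B(\pi)-\alpha p_0\{1+R_{\sup}(\pi)\}\big]=4\,\mathbb E\,J_1^\alpha(X_1,g^\circ).$$

(b) The infimum in (3) is attained by $\pi^\kappa$ for some controller $\kappa$.

Part (a) computes the tradeoff between regret and survival by backward induction. Part (b) shows that the current state and two further numbers suffice, whatever the horizon and the number of treatments.

### 4.3 Estimation of the optimal policy

A controller also generates an auxiliary Markov chain. Start from $G_1=g^\circ$, draw $(Z_t,G_{t+1})$ from $\kappa_t(\cdot\mid X_t,G_t)$, and draw $X_{t+1}$ from $P_t$. For this chain, define
$$F(\kappa)=4\,\mathbb Ef_R(X_{T+1},G_{T+1}),\qquad B(\kappa)=4\,\mathbb Ef_B(X_{T+1},G_{T+1}).$$

Suppose that we observe $n$ independent trajectories, and fix $\delta\in(0,1)$. Let
$$M=4\lceil\sqrt{nT}\rceil,\qquad \ell=\log\{8n(T+1)NK(M+1)^3/\delta\}.$$
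A *grid controller* keeps its memory in $\mathcal G_M=\{g\in\mathcal G:Mg\in\mathbb Z^3\}$. A *cell* is a triple $(t,x,z)$ with $t\le T$ and $x\ne\dagger$.

**Estimator 1.**

- *Step 1.* Let $m$ be the smallest number of patients in a cell. If $m=0$, return $\varpi$. Estimate each $P_t(\cdot\mid x,z)$ by the empirical law of the next state among the first $m$ patients in that cell. Estimate the law of $X_1$ from the first $m$ patients. Set $\varepsilon=10\sqrt{(T+1)\ell/m}$.
- *Step 2.* For each $\alpha\in\{0,1/M,\dots,1\}$, solve (6) on $\mathcal G_M$ with the estimated kernels, breaking ties by a fixed rule. Call the resulting controller $\hat\kappa^\alpha$. Let $\hat F_\alpha$, $\hat B_\alpha$ and $\hat B(\varpi)$ be the values of $F(\hat\kappa^\alpha)$, $B(\hat\kappa^\alpha)$ and $B(\varpi)$ in the estimated model.
- *Step 3.* Find a probability vector $\lambda$ that maximizes $\sum_\alpha\lambda_\alpha\hat F_\alpha$ subject to $\sum_\alpha\lambda_\alpha\hat B_\alpha\ge\hat B(\varpi)-6\varepsilon$. Return the policy $\hat\pi$ that draws $\alpha$ from $\lambda$ at baseline and follows $\pi^{\hat\kappa^\alpha}$. If no $\lambda$ is feasible, return $\varpi$.

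Step 2 solves at most $TN(M+1)^3$ linear programs, each with at most $K(M+1)^2$ variables. The running time is therefore polynomial in $n$, $T$, $N$ and $K$. The estimator does not use the propensity scores, $\pi^\circ$ or $\gamma$.

### 4.4 Statistical guarantees and lower bounds

**Theorem 5.** Under Assumptions 1–3, with probability at least $1-2\delta$,
$$p_0\{R_{\sup}(\hat\pi)-R^*\}\le220\sqrt{\frac{T\ell}{n\gamma}},\qquad B(\hat\pi)\ge B(\varpi)-220\sqrt{\frac{T\ell}{n\gamma}}.$$

The guarantee holds at every sample size and compares $\hat\pi$ with all history-dependent randomized policies. The next theorem shows that neither its rate nor its monotonicity assumption can be improved in general.

**Theorem 6.** Let $K=2$, let $\varpi$ never treat, and let $\hat\pi$ be any policy learned from $n$ trajectories.

(a) For every $T\ge1$ and $\gamma\le1/12$, there is a law satisfying Assumptions 1–3, with three living states and no deaths, such that
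$$\mathbb E\{R_{\sup}(\hat\pi)-R^*\}\ge\frac1{288}\min\Big\{1,\sqrt{\frac T{n\gamma}}\Big\}.$$

(b) Drop Assumption 2, and define $R_{\sup}$ in (3) by the supremum over all compatible laws. Let $T\ge2$ and $n\le2^T$. There is an observed distribution satisfying Assumption 3, with two living states and $\gamma=1/4$, such that every compatible law has $\mathbb P(U=1)\ge1/2$ and
$$\mathbb E\{R_{\sup}(\hat\pi)-R^*\}\ge1/16.$$

Theorem 5 with $\delta=1/n$ and Theorem 6(a) determine the minimax rate of $p_0\{R_{\sup}(\hat\pi)-R^*\}$ up to a factor $\sqrt\ell$. In the models of part (b), a fixed accuracy requires more than $2^T$ patients without monotonicity. With monotonicity, $O(T\log T)$ patients suffice.

## 5 Examples

Both examples have two binary decisions and no baseline covariates. After $Z_1=0$, half of the patients die and the rest have outcome $1/4$. After $Z_1=1$, patients reach one of two states, $a$ or $b$, with equal probability. In both examples $p_0=1/2$.

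**Example 1 (Later stages can identify the utility).** In state $a$, treatment $Z_2=0$ is fatal and $Z_2=1$ gives $Y=0$. In state $b$, both treatments give $Y=1$. Let $\pi$ always treat. Under $\pi$ everyone survives and $Y$ is Bernoulli$(1/2)$, so one-stage trimming gives the interval $[0,1]$. However, balance forces $w_2(a)=0$ and hence $w_2(b)=1$. Thus $V(\pi)=1$.

**Example 2 (Randomization can be necessary).** Nobody dies after $Z_1=1$. In state $b$, the outcome is $1/2$. In state $a$, treatment $Z_2=0$ gives $Y=1/4$, and $Z_2=1$ gives a Bernoulli$(1/2)$ outcome. The benchmark never treats and has utility $1/4$. Let $\pi$ treat at stage 1 and choose $Z_2=0$ in state $a$ with probability $\theta$. Writing $s=w_2(a)=1-w_2(b)$, Theorem 1 gives
$$\underline V(\pi)=\min_{0\le s\le1}\Big\{\frac{\theta s}4+(1-\theta)\Big(s-\frac12\Big)_++\frac{1-s}2\Big\}.$$
This equals $1/4$ for $\theta=0$ and $\theta=1$, but $1/3$ for $\theta=2/3$. Only a randomized policy guarantees an improvement.

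Example 2 has the same shape as the counterexample of Hau et al. (2023) to the conditional value-at-risk recursion of Chow et al. (2015). Here randomization helps because stratum membership cannot depend on the policy's coin.

## 6 Discussion

The results also apply to attrition in sequential experiments, with $\dagger$ denoting dropout. Theorem 3 is then a multi-period version of the bounds of Lee (2009).

Three questions remain. First, Theorem 5 assumes that every cell is covered and allows a vanishing violation of the survival constraint. Formula (4) suggests that covering the benchmark, one optimal policy and its shadow policy should suffice. Second, with continuous states we give stability and valid dual bounds, but not efficient inference. Third, our regret is measured against a fixed benchmark. We do not know whether regret against the best policy for the unknown $w$ can be minimized in polynomial time.

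## References

Alvarez, A. and Ferrando, S. E. (2026). Sharp causal bounds for dynamic treatment regimes. arXiv:2609.06397.

Aumann, R. J. and Maschler, M. (1995). *Repeated Games with Incomplete Information*. MIT Press.

Azar, M. G., Munos, R. and Kappen, H. J. (2013). Minimax PAC bounds on the sample complexity of reinforcement learning with a generative model. *Machine Learning* 91, 325–349.

Bhattacharyya, A., Gayen, S., Meel, K. S., Myrisiotis, D., Pavan, A. and Vinodchandran, N. V. (2023). On approximating total variation distance. *IJCAI*. arXiv:2206.07209.

Chow, Y., Tamar, A., Mannor, S. and Pavone, M. (2015). Risk-sensitive and robust decision-making: a CVaR optimization approach. *NeurIPS*.

Chu, J., Yang, S. and Lu, W. (2023). Multiply robust off-policy evaluation and learning under truncation by death. *ICML*.

Derman, C. and Strauch, R. E. (1966). A note on memoryless rules for controlling sequential control processes. *Annals of Mathematical Statistics* 37, 276–278.

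Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. *Biometrics* 58, 21–29.

Hau, J. L., Delage, E., Ghavamzadeh, M. and Petrik, M. (2023). On dynamic programming decompositions of static risk measures in Markov decision processes. *NeurIPS*.

Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. *Econometrica* 63, 281–302.

Huang, Z. and Jiang, Z. (2026). Policy evaluation and learning with partially identified utility under truncation by death. arXiv:2609.38783.

Imai, K. (2008). Sharp bounds on the causal effects in randomized experiments with "truncation-by-death". *Statistics & Probability Letters* 78, 144–149.

Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Kallus, N. and Zhou, A. (2018). Confounding-robust policy improvement. *NeurIPS*.

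Kuhn, H. W. (1953). Extensive games and the problem of information. In *Contributions to the Theory of Games II*, 193–216.

Lanzenberger, D. and Maurer, U. (2020). Coupling of random systems. *Theory of Cryptography Conference*.

Lee, D. S. (2009). Training, wages, and sample selection: estimating sharp bounds on treatment effects. *Review of Economic Studies* 76, 1071–1102.

Murphy, S. A. (2003). Optimal dynamic treatment regimes. *Journal of the Royal Statistical Society B* 65, 331–355.

Park, S., Lu, W. and Yang, S. (2025). Evaluating and learning optimal dynamic treatment regimes under truncation by death. arXiv:2510.07501.

Park, S., Lu, W. and Yang, S. (2026). Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability. arXiv:2611.33585.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7, 1393–1512.

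Rockafellar, R. T. and Uryasev, S. (2000). Optimization of conditional value-at-risk. *Journal of Risk* 2, 21–41.

Shahn, Z. (2026). As good as it gets: bounds for oracle time-varying treatment strategies. arXiv:2608.03133.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8, 171–176.

Tan, Z. (2023). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. arXiv:2308.15725.

Yin, M., Bai, Y. and Wang, Y.-X. (2021). Near-optimal provable uniform convergence in offline policy evaluation for reinforcement learning. *AISTATS*.

Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by "death". *Journal of Educational and Behavioral Statistics* 28, 353–368.

# Supplementary Material

## S1 Proofs for policy evaluation

### S1.1 Lemmas

**Lemma S1.** Let $0\le u\le1$ be a function of the trajectory. Put $q_{T+1}=u$ and $q_t(h)=\min_zP_tq_{t+1}(h,z)$.

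(a) $\min_\rho\langle\rho u\rangle=\mathbb Eq_1(X_1)$, and every balanced $w\le u$ satisfies $w_t\le q_t$.

(b) There is a balanced $w$ with $0\le w\le u$ and $|w|=\min_\rho\langle\rho u\rangle$.

(c) For every balanced $w$ with $0\le w\le S$, there is $w'\in\mathcal W$ with $w'\ge w$.

*Proof.* Part (a) is backward induction.

For (b), let $r_t=q_t(H_t)/P_tq_{t+1}(H_t,Z_t)\in[0,1]$, with $0/0=0$. Put $w=u\prod_{t\le T}r_t$. Since $r_tP_tq_{t+1}=q_t$ for every treatment, the functions $w_t=q_t\prod_{s<t}r_s$ satisfy the recursion that defines balance. Finally, $w_1=q_1$.

For (c), balance gives $\min_\rho\langle\rho(S-w)\rangle=p_0-|w|$. Apply (b) to $S-w$ and add the result to $w$. ∎

The *subtree* at a history $h$ consists of its current state and all potential states that can follow it. It has one *branch* for each next treatment. A measurable family $\{\mu_h\}$ of laws for subtrees is *coherent* if, under $\mu_h$, branch $z$ is obtained by drawing $x$ from $P_t(\cdot\mid h,z)$ and then a subtree from $\mu_{(h,z,x)}$.

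Conditioning a compatible law on the potential history at each stage gives a coherent family. Conversely, mixing a coherent family over $X_1$ gives a compatible law. The *death probabilities* of a family are the probabilities $d_t(h)$ that the subtree at $h$ contains $\dagger$. The constructions below condition only on variables with finitely many values, so they preserve measurability in $h$.

**Lemma S2.** Suppose that $d_{T+1}=1-S$ and
$$\max_zP_td_{t+1}(h,z)\le d_t(h)\le\min\Big\{1,\sum_zP_td_{t+1}(h,z)\Big\}.$$
Then some coherent family has death probabilities $d_t$.

*Proof.* We work backward. Given the family at stage $t+1$, coherence fixes the law of each branch at $h$. Branch $z$ contains a death with probability $P_td_{t+1}(h,z)$.

Lay arcs of these lengths end to end on a circle of circumference $d_t(h)$. By the two inequalities, no arc overlaps itself and together they cover the circle. Identify the circle with $[0,d_t(h))$, and draw a uniform point in $[0,1]$. Declare a death in branch $z$ when the point lies in arc $z$. Then draw the branches independently from their conditional laws given these indicators. Each branch has the required law, and some branch contains a death with probability $d_t(h)$. ∎

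**Lemma S3.** Let $\{\mu_h\}$ be coherent, with death probabilities $d_t$. Let $w$ be balanced, with $0\le w_t\le1-d_t$ for all $t$ and $w_1=1-d_1$. Then there is a compatible law with $\mathbb P(U=1\mid H)=w$, under which the potential survival indicators have the same joint distribution as under $\{\mu_h\}$.

*Proof.* Let $\Sigma$ be the array of survival indicators in a subtree. By backward induction, we construct a joint law $\nu_h$ of the subtree and a mark $I\in\{0,1\}$ with three properties:

1. Along every treatment sequence continuing $h$, the states follow the kernels $P_t$, and $I=1$ has conditional probability $w$ given the resulting trajectory.
2. $\Sigma$ has the same law as under $\mu_h$.
3. $I=1$ implies that all entries of $\Sigma$ equal one.

At stage $T+1$, let $I$ be Bernoulli$\{w(h)\}$. Property 3 holds because $w\le S$.

At an earlier history $h$, mix $\nu_{(h,z,x)}$ over $x\sim P_t(\cdot\mid h,z)$. This gives a law for branch $z$ with a mark $I_z$. By coherence, its survival array $\Sigma_z$ has the same law as under $\mu_h$. By balance, $I_z=1$ has probability $w_t(h)$, and on this event $\Sigma_z$ is all ones.

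Now draw $\Sigma$ from $\mu_h$. If it is all ones, set $I=1$ with probability $w_t(h)/\{1-d_t(h)\}$. In all other cases set $I=0$. For each $z$, the pair $(\Sigma_z,I)$ has the same law as $(\Sigma_z,I_z)$: the arrays have the same law, and in both pairs the mark has probability $w_t(h)$ and occurs only when the array is all ones. Given $(\Sigma,I)$, draw the branches independently, branch $z$ from its conditional law given that its array and mark equal $(\Sigma_z,I)$. Each branch, together with $I$, then has the law constructed in the previous paragraph. Properties 1–3 follow.

At the first stage, $I\le U$, and both have conditional mean $w_1=1-d_1$ given $X_1$. Hence $I=U$, and property 1 completes the proof. ∎

### S1.2 Proof of Theorem 2

Assumption 1 gives $\mathbb P(Z_1=z_1,\dots,Z_T=z_T\mid\mathcal O)=e\{H(\bar z)\}$. Hence $w(H)=\mathbb P(U=1\mid H)$ satisfies $w\{H(\bar z)\}=\mathbb P\{U=1\mid H(\bar z)\}$ for every $\bar z$. It follows that
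$$\mathbb E\{UY(\pi)\}=\sum_{\bar z}\mathbb E\big[U\,\pi\{H(\bar z)\}\,Y(\bar z)\big]=\langle\pi wY\rangle.$$
Because $Z_t$ is independent of $U$ given $H_t$, the function $w$ is balanced with $w_t=\mathbb P(U=1\mid H_t)$. Also $0\le w\le S$ and $|w|=\mathbb P(U=1)$. This proves the formula for $V(\pi)$.

Let $d_t$ be the death probabilities of the law. An always-survivor has no death in any subtree, so $d_t\le1-w_t$, with equality at $t=1$. The union bound gives $d_t\le\sum_zP_td_{t+1}$. By induction $d_t\le D_t$. Thus $1-w_1=d_1\le D_1\le1-w_1$, which proves necessity.

Conversely, suppose that $w$ satisfies the stated conditions. Then $D_t\le1-w_t$ for every $t$. By balance, $P_tD_{t+1}(h,z)\le1-w_t(h)$ for each $z$, so $D_t\ge\max_zP_tD_{t+1}$. Lemma S2 gives a coherent family with death probabilities $D_t$. Lemma S3 then gives the required law. ∎

### S1.3 Proof of Theorem 1

Under Assumption 2, $U=S(\pi^\circ)$, while $U\le S(\pi)$ for every policy. Hence $\mathbb P(U=1)=B(\pi^\circ)=p_0$. Part (a) now follows from Theorem 2.

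Let $w\in\mathcal W$, and let $q_t$ be as in Lemma S1 with $u=S$. Then $w_t\le q_t$. Moreover $w_1=q_1$, because both have mean $p_0$.

For (b), apply Lemma S2 with $d_t=1-q_t$, and then Lemma S3. Under the resulting law, $U\le S(\pi^\circ)$ and both have mean $p_0$. They are therefore equal, which is Assumption 2.

For (c), use the coherent family of the true law. By coordinatewise monotonicity, $1-d_t(h)$ is the probability of surviving from $h$ when all remaining treatments are zero. Hence $1-d_t\ge q_t\ge w_t$. Also $1-d_1$ has mean $p_0$, so it equals $w_1$. Lemma S3 completes the proof. ∎

### S1.4 Proofs of Theorem 3 and Corollaries 1 and 2

**Lemma S4.** Let $k>0$, and suppose that $0\le c\le k\sigma$ for some policy $\sigma$. Then
$$\min_{w\in\mathcal W}\langle wc\rangle=kp_0-\inf_\rho\langle S(k\rho-c)_+\rangle.$$

*Proof.* We work in $L^2$ of the finite measure $\langle\cdot\rangle$. The sets $\mathcal W$ and $\mathcal U=\{u:0\le u\le S\}$ are nonempty, convex, closed and bounded, hence weakly compact. In particular, the minimum is attained. For $u\in\mathcal U$, put
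$$\Phi(u)=\langle uc\rangle+k\Big(p_0-\min_\rho\langle\rho u\rangle\Big).$$
If $u\in\mathcal W$, then $\Phi(u)=\langle uc\rangle$.

For general $u\in\mathcal U$, Lemma S1(b) gives a balanced $w$ with $0\le w\le u$ and mass $\min_\rho\langle\rho u\rangle$. Lemma S1(c) gives $w'\in\mathcal W$ with $w'\ge w$. The difference $w'-w$ is balanced and nonnegative, so
$$\langle w'c\rangle\le\langle uc\rangle+k\langle\sigma(w'-w)\rangle=\Phi(u).$$
Therefore
$$\min_{w\in\mathcal W}\langle wc\rangle=\inf_{u\in\mathcal U}\Phi(u)=kp_0+\inf_{u\in\mathcal U}\sup_\rho\langle u(c-k\rho)\rangle.$$
Sion's (1958) theorem allows the infimum and supremum to be exchanged for a function that is affine and continuous in each argument, when both sets are convex and one is compact. These conditions hold here. For fixed $\rho$, the infimum is attained at $u=S\,\mathbf 1(c<k\rho)$ and equals $-\langle S(k\rho-c)_+\rangle$. ∎

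*Proof of Theorem 3.* By Theorem 1, the identified set is the image of the convex, weakly compact set $\mathcal W$ under (1). It is therefore a closed interval. Lemma S4 with $k=1$ and $c=\pi Y$ gives its lower endpoint. For the upper endpoint, write $\langle w\pi Y\rangle=p_0-\langle w\pi(1-Y)\rangle$ and take $c=\pi(1-Y)$. ∎

To verify the sensitivity statement after Theorem 3, let $w=\mathbb P(U=1\mid H)$ have mass at least $(1-\zeta)p_0$. Take $w'\ge w$ from Lemma S1(c). The utility (1) computed from $w'$ is a weighted average of $V(\pi)$ and a number in $[0,1]$, with weight at most $\zeta$ on the latter.

*Proof of Corollary 1.* Let $c=\pi Y+\varpi(1-Y)$. Since $\langle w\varpi\rangle=p_0$, we have $p_0\{V(\varpi)-V(\pi)\}=p_0-\langle wc\rangle$. Apply Lemma S4 with $k=2$ and $\sigma=(\pi+\varpi)/2$. ∎

*Proof of Corollary 2.* For $c\ge0$, the quantity $\langle S(k\rho-c)_+\rangle$ is $k$ times the mean under $\rho$ of a $[0,1]$-valued function that does not depend on the kernels. It therefore changes by at most $k\Delta$. Similarly, $B(\pi)$ and $p_0$ change by at most $\Delta$. The first claim follows from (2) and (4).

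Every policy feasible in (3) satisfies the relaxed constraint under $P'$. Also, $p_0\{1+R_{\sup}(\pi)\}$ changes by at most $2\epsilon$ for every $\pi$. Applying this to $\pi'$ and to any feasible policy gives the regret bound. Finally, $B(\pi')\ge B'(\pi')-\epsilon\ge B'(\varpi)-3\epsilon\ge B(\varpi)-4\epsilon$. ∎

## S2 Proofs for policy learning

### S2.1 Proof of Proposition 1

Computing the total variation distance between two product distributions $\mu$ and $\nu$ on $\{0,1\}^k$, given by their marginals, is #P-hard (Bhattacharyya et al., 2023).

Take $T=k+1$ and one living state. Let $Z_1=0$ cause death with probability $1/2$, and let there be no other deaths. Survivors have a Bernoulli$(1/2)$ outcome. Let $\pi$ and $\varpi$ both choose $Z_1=1$ and then draw the remaining treatments $\bar z$ from $\mu$ and $\nu$, respectively.

Here $p_0=1/2$. After $Z_1=1$, balance forces $w_t=1/2$ for $t\le T$. The values $y(\bar z)$ of $w$ on trajectories with $Y=1$ can be chosen freely in $[0,1]$. By (1),
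$$V(\varpi)-V(\pi)=\sum_{\bar z}\{\nu(\bar z)-\mu(\bar z)\}\,y(\bar z).$$
Its maximum is $\mathrm{TV}(\mu,\nu)$. ∎

### S2.2 Proof of Theorem 4

As functions of $v\in\mathbb R^3_+$, both $f_R$ and $f_B$ are concave and positively homogeneous, hence superadditive. They are also 1-Lipschitz in the $\ell_1$ norm. Define
$$F(\pi,\rho)=\big\langle f_R\{X_{T+1},(\pi,\varpi,2\rho)\}\big\rangle.$$
This function is jointly concave in $(\pi,\rho)$, and Corollary 1 states that
$$p_0\{1+R_{\sup}(\pi)\}=-\sup_\rho F(\pi,\rho). \tag{S1}$$
Under Assumption 3, policies form a compact set, on which $F$ and $B$ are continuous. Hence there is a pair $(\pi^*,\rho^*)$ that maximizes $F$ subject to $B(\pi)\ge B(\varpi)$. Write $F^*$ and $B^*$ for its values. Then $F^*=-p_0(1+R^*)$.

**Lemma S5.** For every controller $\kappa$, we have $B(\pi^\kappa)=B(\kappa)$, and $F(\pi^\kappa,\rho)\ge F(\kappa)$ for some policy $\rho$.

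*Proof.* For a trajectory $h$, set $g_1=g^\circ$ and
$$v(h)=4\sum_{g_2,\dots,g_{T+1}}\Big\{\prod_{t=1}^T\kappa_t(z_t,g_{t+1}\mid x_t,g_t)\Big\}\,g_{T+1}.$$
In the definition of $\pi^\kappa$, the ratios $g'_\pi/g_\pi$ telescope. By (5), a coordinate that reaches zero stays at zero. Hence $v_\pi$ is the weight of $\pi^\kappa$. In the same way, $v_\rho/2$ is the weight of the policy $\rho$ that uses the ratios $g'_\rho/g_\rho$. Summing over $g_{T+1},\dots,g_2$ in turn and using the second condition in (5) gives $v_\varpi=\varpi$.

By superadditivity,
$$f_R\{x_{T+1},v(h)\}\ge4\sum_{g_2,\dots,g_{T+1}}\Big\{\prod_{t=1}^T\kappa_t(z_t,g_{t+1}\mid x_t,g_t)\Big\}f_R(x_{T+1},g_{T+1}).$$
For the linear function $f_B$, equality holds. Apply $\langle\cdot\rangle$ to both sides. ∎

*Proof of part (a).* Let $\langle\cdot\rangle_{t,x}$ denote $\langle\cdot\rangle$ for the process started from state $x$ at stage $t$. For $v\in\mathbb R^3_+$, define
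$$\tilde J_t(x,v)=\max_{\pi,\rho}\big\langle J^\alpha_{T+1}\{X_{T+1},(v_\pi\pi,\,v_\varpi\varpi,\,v_\rho\rho)\}\big\rangle_{t,x},$$
where the weights involve only stages $t,\dots,T$. By (S1), the left side of (a) equals $4\,\mathbb E\tilde J_1(X_1,g^\circ)$.

The function $\tilde J_t(x,\cdot)$ is positively homogeneous. It is 1-Lipschitz in $\ell_1$, because every policy weight integrates to one. Later decisions can be chosen separately after each treatment and next state, so
$$\tilde J_t(x,v)=\max\sum_z\int\tilde J_{t+1}(x',v^z)\,P_t(dx'\mid x,z). \tag{S2}$$
Here the maximum is over vectors $v^z\in\mathbb R^3_+$ with $\sum_zv^z=v$ and $v^z_\varpi=v_\varpi\varpi_t(z\mid x)$. These constraints are linear, so $\tilde J_t(x,\cdot)$ is concave by induction.

Let $v=g\in\mathcal G$. Putting mass $\|v^z\|_1$ on $(z,v^z/\|v^z\|_1)$ turns any feasible $(v^z)$ into a split with the same value. Conversely, a split gives feasible vectors $v^z=\sum_{g'}\kappa(z,g')g'$, whose value is at least as large by superadditivity. Thus (S2) coincides with (6), and $\tilde J_t=J_t^\alpha$ on $\mathcal G$.

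*Proof of part (b).* Run the policy $\sigma=(\pi^*+\varpi+2\rho^*)/4$. Let $v_t$ be the vector $(\pi^*,\varpi,2\rho^*)$ with weights taken over the first $t-1$ treatments, and put $G_t=v_t/\|v_t\|_1$. Under $\sigma$, treatment $Z_t$ has conditional probability $\|v_{t+1}\|_1/\|v_t\|_1$. Therefore, given $H_t$, the law of $(Z_t,G_{t+1})$ is a split of $G_t$ at $(t,X_t)$.

Let $\kappa_t(\cdot\mid x,g)$ be the law of $(Z_t,G_{t+1})$ given only $X_t=x$ and $G_t=g$. It is a finite average of splits, hence a split. At pairs $(x,g)$ that are never reached, choose any split.

By induction and the Markov property, $(X_t,G_t)$ has the same law under $\sigma$ as in the auxiliary chain of $\kappa$. Since $v_{T+1}=4\sigma G_{T+1}$, homogeneity gives $F(\kappa)=F^*$ and $B(\kappa)=B^*$. By Lemma S5 and (S1), $\pi^\kappa$ is feasible and optimal. ∎

### S2.3 Proof of Theorem 5

**Lemma S6.** If memory is restricted to $\mathcal G_M$, the value $J^\alpha_1(x,g^\circ)$ decreases by at most $3T/M$.

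*Proof.* By (S2), some optimal split has one memory value $g^z$ for each treatment. The fractional parts of $Mg^z$ lie in a polytope $\{y\in[0,1]^3:\sum_iy_i=j\}$ with $j$ an integer. The vertices of this polytope are zero–one vectors. Hence $g^z$ is the mean of a random point of $\mathcal G_M$ at $\ell_1$ distance at most $3/M$.

Replacing $g^z$ by this random point preserves (5). It loses at most $3/M$, because $J^\alpha_{t+1}$ is 1-Lipschitz. Backward induction adds these losses over $T$ stages. ∎

In the next lemma, the draw of $X_1$ is treated as a stage $0$ with one state and one treatment, at which the memory stays at $g^\circ$.

**Lemma S7.** Fix $m$. Let $\hat P_0,\dots,\hat P_T$ be independent, with each $\hat P_t(\cdot\mid x,z)$ the empirical law of $m$ independent draws from $P_t(\cdot\mid x,z)$. Let $\kappa$ be a grid controller such that $\kappa_t$ is a function of $\hat P_t,\dots,\hat P_T$. Let $r$ be a fixed function with $|r|\le1$. With probability at least $1-2(T+1)NK(M+1)^2e^{-\ell}$, the means of $r(X_{T+1},G_{T+1})$ under $\kappa$, computed from $\hat P$ and from $P$, differ by at most $\varepsilon=10\sqrt{(T+1)\ell/m}$.

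*Proof.* Define $Q_{T+1}=r$ and
$$Q_t(x,g)=\sum_{z,g'}\kappa_t(z,g'\mid x,g)\,\hat P_tQ_{t+1}(x,z,g'),$$
where $\hat P_t$ integrates the next state and leaves $g'$ fixed. Then $|Q_t|\le1$, and $Q_0$ is the mean computed from $\hat P$. Put
$$\xi_t=(\hat P_t-P_t)Q_{t+1},\qquad s_t^2=P_tQ_{t+1}^2-(P_tQ_{t+1})^2,$$
both functions of $(x,z,g')$.

The function $Q_{t+1}$ is independent of $\hat P_t$. By Bernstein's inequality and a union bound, with the stated probability,
$$|\xi_t|\le s_t\sqrt{2\ell/m}+4\ell/(3m)\quad\text{for all }(t,x,z,g'). \tag{S3}$$

Fix data for which (S3) holds. Let $E$ denote expectation over the auxiliary chain of $\kappa$ under the true kernels, with $\xi_t$ and $s_t$ evaluated at $(X_t,Z_t,G_{t+1})$. Telescoping gives $Q_0-Er=\sum_{t=0}^TE\xi_t$. It therefore suffices to bound $A=\sum_{t=0}^TE|\xi_t|$.

We have $(P_tQ_{t+1})^2\ge(\hat P_tQ_{t+1})^2-2|\xi_t|$. Jensen's inequality gives $E(\hat P_tQ_{t+1})^2\ge EQ_t^2$. Hence
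$$\sum_{t=0}^TEs_t^2\le\sum_{t=0}^T\big(EQ_{t+1}^2-EQ_t^2\big)+2A\le1+2A.$$
Let $\beta=(T+1)\ell/m$. By (S3) and the Cauchy–Schwarz inequality,
$$A\le\sqrt{2\beta(1+2A)}+\frac{4\beta}3\le\sqrt{2\beta}+\frac A2+\frac{10\beta}3.$$
If $\beta\le1$, this gives $A\le10\sqrt\beta$. If $\beta>1$, the claim is trivial, since the two means differ by at most 2. ∎

*Proof of Theorem 5.* We first define the good event. The data can be generated by attaching to each cell an independent sequence of $n$ draws from its transition law. The $j$th patient to enter the cell moves to the $j$th draw. For each fixed $m\le n$, the kernels formed from the first $m$ draws satisfy the conditions of Lemma S7. At the realized $m$, they are the kernels of Step 1.

For each grid value $\alpha$, let $\kappa^\alpha$ be an optimal grid controller under the true kernels. Apply Lemma S7 for every $m\le n$ to the following controllers and functions:

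- $\hat\kappa^\alpha$ with $f_R$ and with $f_B$, for every grid value $\alpha$;
- $\kappa^\alpha$ with $J^\alpha_{T+1}$, for every grid value $\alpha$;
- the controller that follows $\varpi$ with constant memory, with $r=S$.

The lemma applies to $\hat\kappa^\alpha$ because it is computed by backward induction. There are at most $4n(M+1)$ applications. By the choice of $\ell$, all conclusions hold with probability at least $1-\delta$. We work on this event and suppose that $m\ge1$.

For a grid value $\alpha$, the controller $\hat\kappa^\alpha$ is at least as good as $\kappa^\alpha$ in the estimated model. Lemmas S6 and S7 and Theorem 4(a) therefore give
$$\alpha(\hat F_\alpha-F^*)+(1-\alpha)(\hat B_\alpha-B^*)\ge-4\varepsilon-12T/M. \tag{S4}$$
By (5), the memory is a martingale, so $\hat F_\alpha\in[-2,0]$ and $\hat B_\alpha\in[0,1]$. The same ranges hold for $F^*$ and $B^*$. For an arbitrary weight in $[0,1]$, using the controller of the nearest grid value thus costs at most a further $3/(2M)$ in (S4). Moreover, $12T/M+3/(2M)\le\varepsilon$.

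Write $\hat F_\lambda$ and $\hat B_\lambda$ for the $\lambda$-averages. We have shown that
$$\min_{\alpha\in[0,1]}\max_\lambda\big\{\alpha(\hat F_\lambda-F^*)+(1-\alpha)(\hat B_\lambda-B^*)\big\}\ge-5\varepsilon.$$
By the minimax theorem for matrix games, some $\lambda$ has both $\hat F_\lambda\ge F^*-5\varepsilon$ and $\hat B_\lambda\ge B^*-5\varepsilon$. This $\lambda$ is feasible in Step 3, because $B^*\ge B(\varpi)\ge\hat B(\varpi)-\varepsilon$. The selected $\lambda$ therefore satisfies
$$\hat F_\lambda\ge F^*-5\varepsilon,\qquad\hat B_\lambda\ge B(\varpi)-7\varepsilon.$$

The true values of $F(\hat\kappa^\alpha)$ and $B(\hat\kappa^\alpha)$ are within $4\varepsilon$ of their estimates. Lemma S5, the concavity of $F(\pi,\rho)$ and (S1) now yield
$$p_0\{R_{\sup}(\hat\pi)-R^*\}\le9\varepsilon,\qquad B(\hat\pi)\ge B(\varpi)-11\varepsilon.$$

If $n\gamma<8\ell$, the theorem is trivial. Otherwise, the Chernoff bound gives $m\ge n\gamma/2$ except with probability $TNKe^{-n\gamma/8}\le\delta$. In that case $\varepsilon\le20\sqrt{T\ell/(n\gamma)}$, which completes the proof. ∎

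### S2.4 Proof of Theorem 6

*Part (a).* We use Assouad's method. Let $X_1$ be uniform on $\{o,+,-\}$, and let $+$ and $-$ be absorbing. Fix signs $\omega\in\{-1,1\}^T$ and put $\tau=\frac13\min\{1,\sqrt{T/(n\gamma)}\}$. From $o$ at stage $t$ under treatment $z$, the patient moves to $\pm$ with probability $(1\pm z\omega_t\tau)/(4T)$ and otherwise stays at $o$. The final states $o$, $+$ and $-$ give outcomes $1/2$, $1$ and $0$. Observed treatments are independent Bernoulli$(6\gamma)$ variables.

Every state has probability at least $1/6$ at every stage, so Assumption 3 holds. Nobody dies, so $\mathcal W=\{1\}$ and the survival constraint is vacuous. Let $\theta_t$ be the probability that a policy $\pi$ treats at stage $t$, given $X_t=o$. It does not depend on $\omega$, because the probability of staying at $o$ is constant. Then
$$V(\pi)=\frac12+\frac{\tau}{4T}\sum_t\mathbb P(X_t=o)\,\theta_t\,\omega_t,$$
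and hence
$$R_{\sup}(\pi)-R^*\ge\frac{\tau}{24T}\sum_t\big|\theta_t-\mathbf 1(\omega_t=1)\big|.$$

Changing one sign $\omega_t$ changes the law of the sample by a Kullback–Leibler divergence of at most
$$n\cdot2\gamma\cdot\frac{\tau}{2T}\log\frac{1+\tau}{1-\tau}\le\frac{3n\gamma\tau^2}T\le\frac13.$$
By Pinsker's inequality, the two laws are within $1/2$ in total variation. For uniformly random $\omega$, each term of the last sum therefore has mean at least $1/4$. The average excess regret is at least $\tau/96$, so some $\omega$ satisfies the claim.

*Part (b).* Let $X_1$ be constant, let $X_t=Z_1$ for $2\le t\le T$, and randomize all treatments uniformly. We construct two laws.

Under the second law, a patient is an always-survivor with probability $1/2$. For such a patient, $Y(\bar z)$ is Bernoulli$(1/4)$ if $z_1=1$ and Bernoulli$(3/4)$ if $z_1=0$. Every other patient dies at the last stage under one uniformly chosen sequence, and has $Y(\bar z)=z_1$ under all other sequences. The first law is the same, except that these deaths are replaced by the outcome $z_1$.

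Both observed distributions satisfy Assumption 3 with $\gamma=1/4$. Under the second, each sequence has death probability $\eta=2^{-T-1}$. The union bound then gives $\mathbb P(U=1)\ge1/2$ for every compatible law. The two observed distributions are within $\eta$ in total variation. Under each, all policies have the same survival rate.

Let $\theta$ be the probability that $\hat\pi$ treats at stage 1. Under the first distribution nobody dies, and the mean outcome is $5/8$ after $Z_1=1$ and $3/8$ after $Z_1=0$. The excess regret is therefore $(1-\theta)/4$. Under the second distribution, the law just constructed shows that $R_{\sup}(\hat\pi)\ge\theta/2$. Also $R^*\le0$, because $\varpi$ is feasible. The two expected excess regrets thus sum to at least
$$\tfrac14\{\mathbb E_1(1-\theta)+\mathbb E_2\theta\}\ge\tfrac14(1-n\eta)\ge\tfrac18.$$
One of them is at least $1/16$. ∎
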